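\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\pd{\partial}
\def\cU{\mathcal U}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\tM{\widetilde M}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Order-degree curves for the telescopers of D-finite functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} Primary 33F10.
Secondary 68W30, 34M35.
\newline
{\em Key words and phrases: creative telescoping, D-finite functions,
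order-degree curve, certificate, mixed area, lower bounds.}}


\begin{abstract}
We give an order-degree curve for the telescopers of an arbitrary D-finite
function, which solves a problem of Chen and Kauers. The curve is a hyperbola
that is read off from the defining equations. It is obtained for integrals,
for sums, for proper $q$-sums and mixed cases, and for multiple integrals.

We also prove lower bounds. For the integral of a solution of a system of rank
$n$ and bidegree $(a,b)$, our hyperbola has asymptotes at order $nb$ and at
degree $2nab$, and neither can be improved. For every fixed system and a generic
numerator of degree $s$, the least degree of a differential telescoper of order
at most $r$ is $\rho s/(r+1-\rho)+O(1)$, uniformly in $r$ and $s$, where $\rho$
is the rank of the module of integrals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec.intro}

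\subsection{The aim}

A definite sum or integral with a parameter satisfies many linear equations,
and those of higher order tend to have coefficients of lower degree. This paper
measures that trade-off for general D-finite functions. We bound the degree from
above at every order, and we show that for integrals the bound has the right
shape.

\subsection{The telescopers of a D-finite function}

A function $f(x,y)$ is {\em D-finite} if its partial derivatives span a
finite-dimensional space over $K=\BC(x,y)$. Equivalently, $f=uF$, where $u$ is a
row of $n$ polynomials and $F$ is a column of $n$ functions, linearly
independent over $K$, that satisfies a system
\begin{equation}
\label{eq.system}
\alpha\,\pd_xF=AF,\qquad \alpha\,\pd_yF=BF .
\end{equation}
Here $\alpha\neq0$ is a polynomial and $A,B$ are polynomial matrices. A
{\em telescoper} of $f$ is a nonzero operator
$P=\sum_{j}c_j(x)\pd_x^j$ with polynomial coefficients such that
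$$
Pf=\pd_y(gF)
$$
for some row $g\in K^n$ of {\em certificates}. Integration in $y$ turns this
identity into a differential equation for $\int f\,dy$. Sums are treated in the
same way, with shifts in place of derivations. The method is due to Zeilberger
\cite{Z}. Algorithms that use one certificate for each basis element are given
in \cite{Ch,GS,CKK}.

\subsection{Order-degree curves and their use}

The {\em degree} of $P$ is the largest degree of its coefficients. Let
$$
d_f(r)=\text{the least degree of a telescoper of $f$ of order at most $r$}.
$$
An {\em order-degree curve} is an upper bound for $d_f(r)$, as a function of $r$,
that can be written down from the input before any telescoper is computed. It
says which ansatz is certain to succeed. It also says where to look for a short
equation, since the telescoper of least order is often much longer than one of
somewhat higher order.

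\subsection{Known curves}

Apagodu and Zeilberger \cite{MZ,AZ} bounded the order of a telescoper by counting
unknowns and equations. Chen and Kauers refined the count and found order-degree
curves for hyperexponential terms \cite{CK1} and for hypergeometric terms
\cite{CK2}. For rational functions there are further results in
\cite{BCCL,GHLZ} and in the recent paper of Gaillard \cite{Ga}. These
telescoping curves concern input of rank $n=1$. Two gaps remain.

\begin{itemize}
\item[(a)]
In higher rank, Chen, Kauers and Koutschan \cite{CKK} bounded the order but not
the degree. Chen, Jaroschek, Kauers and Singer \cite{CJKS} derived a curve from
the removable singularities of an operator, but their curve is available only
after a telescoper has been found. To find an order-degree curve for general
D-finite functions is Problem 3 in the list of Chen and Kauers \cite{CK3}.
\item[(b)]
These curves are upper bounds. The evidence that $d_f(r)$ really follows a
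hyperbola is, as far as we know, experimental.
\end{itemize}

\subsection{Our results}

A polynomial has {\em bidegree at most} $(a,b)$ if its degrees in $x$ and $y$ are
at most $a$ and $b$. The same words apply to vectors and matrices, entry by
entry.

\begin{theorem}
\label{thm.1}
Let $f=uF$ with $F$ as in \eqref{eq.system}. Suppose that $\alpha,A,B$ have
bidegree at most $(a,b)$, with $b\geq1$, and that $u$ has bidegree at most
$(s,t)$. Then for all $r\geq nb$,
\begin{equation}
\label{eq.curve}
d_f(r)\leq \frac{n\bigl(bs+a(t+1)+(2r-1)ab\bigr)}{r+1-nb}.
\end{equation}
\end{theorem}

Nothing is assumed about the singularities of the system. For a rational
function $u/\alpha$ with $s=a$ and $t=b-1$, the bound is $(2r+1)ab/(r+1-b)$.
This is the curve of \cite[Sec.~9]{Ga} when the minimal order equals $b$.

Theorem \ref{thm.4} in Section \ref{sec.review} gives the corresponding hyperbola
when each variable carries a derivation, a shift or a $q$-shift. It requires a
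properness condition, as any such result must, because telescopers need not
exist. Appendix \ref{sec.proper} shows that for ordinary sums the condition
excludes only those summands that have no telescoper.

The next theorem determines the true curve up to a bounded error. Let $H$ be the
quotient of the $K$-span of $F$ by the $y$-derivatives of its elements. This is
a module over $\BC(x)[\pd_x]$, and the telescopers of $f$ are the operators that
kill its class.

\begin{theorem}
\label{thm.2}
Suppose that the classes of $f_1,\dots,f_\rho$ are a $\BC(x)$-basis of a nonzero
submodule of $H$. There is a constant $C$ with the following property. For every
$s\geq0$ and generic polynomials $p_1,\dots,p_\rho\in\BC[x]$ of degree at most
$s$, the function $f=\sum p_if_i$ satisfies
$$
\frac{\rho s}{r+1-\rho}-4\rho^2-1\;<\;d_f(r)\;\leq\;\frac{\rho s}{r+1-\rho}+C
\qquad\text{for all } r\geq\rho .
$$
\end{theorem}

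Generic means: in a nonempty Zariski open set. One may take
$f_i=\pd_x^{i-1}f_1$, where $f_1$ is any D-finite function whose minimal
telescoper has order $\rho\geq1$.

The hyperbola \eqref{eq.curve} has asymptotes $r=nb$ and $d=2nab$. Both are
attained.

\begin{theorem}
\label{thm.3}
For all $n,a,b\geq1$ there is a system \eqref{eq.system} of rank $n$ and bidegree
at most $(a,b)$ with the following property. If $s\geq0$, $t\geq b-1$, and $u$ is
generic of bidegree at most $(s,t)$, then for $f=uF$:
\begin{itemize}
\item[(a)] every telescoper has order at least $nb$;
\item[(b)] every telescoper has degree at least $2nab$;
\item[(c)] the two sides of \eqref{eq.curve} differ by a bounded amount,
uniformly in $r$ and $s$.
\end{itemize}
\end{theorem}

We prove lower bounds only when $\pd_x$ is a derivation; see Section
\ref{sub.question}.

\subsection{Plan of the proof}

Section \ref{sec.strategy} lists the steps of the argument. Section
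\ref{sec.review} sets up the general framework and states Theorem \ref{thm.4}.
The upper bounds are proved in Section \ref{sec.upper} and the lower bounds in
Section \ref{sec.lower}. Section \ref{sec.ends} treats multiple integrals and
raises a question. Appendix \ref{sec.proper} deals with properness.

\section{The strategy}
\label{sec.strategy}

The proofs consist of the following steps.

\begin{itemize}
\item[(a)]
Following \cite{AZ,CK1,CKK}, we place the $(r+1)(d+1)$ functions $x^i\pd_x^jf$,
with $i\leq d$ and $j\leq r$, in a finite-dimensional space $V$. We then choose a
space $W\subset V$ of certificates with $\pd_yW\subset V$.
\item[(b)]
If $\pd_y$ has a kernel on $W$, a count of unknowns and equations may produce
only $P=0$. We replace $\pd_y$ by $\pd_y+\varepsilon$, which has no kernel, and
let $\varepsilon\to0$. This shows that the image of $V$ in $H$ always has
dimension at most $\dim V-\dim W$.
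\item[(c)]
That difference is linear in $r$ and $d$, and this gives the hyperbola.
\item[(d)]
For the lower bound we expand the solutions of $H$ at an ordinary point. We choose
a numerator whose Taylor coefficients are powers of a parameter, with convex
exponents. The lowest term of the relevant determinant is then a product of
Vandermonde determinants.
\item[(e)]
For the horizontal asymptote we count the singularities of an explicit family of
contour integrals.
\end{itemize}

\section{A short review of $\pd$-finite functions}
\label{sec.review}

To the variable $x$ we attach a pair of maps $(\sigma_x,\delta_x)$ on $K$, of one
of three kinds:
\begin{itemize}
\item a {\em derivation}: $\sigma_x$ is the identity and $\delta_x=\pd/\pd x$;
\item a {\em shift}: $\sigma_x$ sends $x$ to $x+1$, and $\delta_x=0$;
\item a {\em $q$-shift}: $\sigma_x$ sends $x$ to $qx$, and $\delta_x=0$.
\end{itemize}
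We do the same for $y$. A {\em $\pd$-finite module} is a $K$-vector space $M$ of
finite dimension $n$ with commuting $\BC$-linear operators $\pd_x,\pd_y$ such that
$$
\pd_x(cv)=\sigma_x(c)\,\pd_xv+\delta_x(c)\,v\qquad(c\in K,\ v\in M),
$$
and likewise for $y$. Put $\Delta=\pd_y$ if $y$ carries a derivation, and
$\Delta=\pd_y-1$ otherwise.

When $y=q^k$ carries a $q$-shift, we allow certificates to be polynomials in the
summation index $k$. So we put $\tM=M[k]$, with $\pd_yk=(k+1)\pd_y$ and
$\pd_xk=k\pd_x$. In the other two cases we put $\tM=M$. Let
$$
H=\tM/\Delta\tM .
$$
A telescoper of $f\in M$ is a nonzero $P\in\BC[x][\pd_x]$ that kills the class of
$f$ in $H$. If $\Delta$ is injective on $M$, then the certificate lies in $M$ in
the $q$-case too, as one sees from its top coefficient in $k$.

We measure degrees with polygons. In this paper a {\em polygon} is a convex
lattice polygon $\cP\subset\BR_{\geq0}^2$, possibly a segment or a point, that
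contains $[0,i]\times[0,j]$ whenever it contains $(i,j)$. Minkowski sums of
polygons are polygons. Let $|\cP|$ be the number of lattice points of $\cP$, and
let $\BC[\cP]$ be the space of polynomials with exponents in $\cP$. This space is
stable under all the maps $\sigma$ and $\delta$. The {\em mixed area}
$$
\MV(\cP,\cQ)=\operatorname{area}(\cP+\cQ)-\operatorname{area}(\cP)
-\operatorname{area}(\cQ)
$$
is additive in each argument. The lattice perimeter is also additive, so Pick's
formula gives
\begin{equation}
\label{eq.pick}
|\cQ+\cP|-|\cQ|=\MV(\cQ,\cP)+|\cP|-1 .
\end{equation}

Fix a basis $e_1,\dots,e_n$ of $M$ and write elements of $M$ as rows. Write the
matrix with rows $\pd_xe_i$ as $A/\alpha$, with $A$ and $\alpha$ polynomial, and
put
$$
D_r=\alpha\,\sigma_x(\alpha)\cdots\sigma_x^{r-1}(\alpha).
$$
The following is a variant of the properness condition of \cite{CKK}.

\begin{definition}
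\label{def.proper}
An element $f\in M$ is {\em proper}, with polygons $(\cU,\cX,\cY)$, if the basis
and $\alpha$ can be chosen so that:
\begin{itemize}
\item[(i)] the coordinates of $f$ lie in $\BC[\cU]$;
\item[(ii)] $\alpha$ and the entries of $A$ lie in $\BC[\cX]$;
\item[(iii)] for each $r\geq0$ there is a nonzero $U_r\in\BC[\cY]$ such that the
matrix $B_r$ with rows $D_r\,\pd_y(U_re_i/D_r)$ has entries in $\BC[\cY]$.
\end{itemize}
\end{definition}

Condition (iii) is easy to make explicit. Write the matrix with rows $\pd_ye_i$ as
$B/\beta$, with $B$ and $\beta$ polynomial.

\begin{itemize}
\item[(a)]
{\em Two derivations.} Choose $\alpha=\beta$ and $U_r=\alpha$. Then
$B_r=B-(r-1)\delta_y(\alpha)$.
\item[(b)]
{\em Two shifts.} Suppose that $\alpha$ is a product of rising factorials
\begin{equation}
\label{eq.alpha}
\alpha=\prod_j(a_jx+b_jy+c_j)_{a_j},\qquad a_j\in\BZ_{\geq1},\ b_j\in\BZ .
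\end{equation}
Then $D_r=\prod_j(a_jx+b_jy+c_j)_{ra_j}$. Hence $\sigma_y(D_r)/D_r=G_r/E_r$, where
$G_r$ and $E_r$ are polynomials of total degree at most $\sum|b_j|$. Take
$U_r=\sigma_y^{-1}(\beta G_r)$. Then $B_r=E_rB$.
\item[(c)]
{\em Two $q$-shifts.} The same choice works if $\alpha$ is a monomial times
$\prod_j(c_jx^{a_j}y^{b_j};q)_{a_j}$.
\item[(d)]
{\em Mixed cases.} If $y$ carries a derivation and
$\alpha=\alpha_1(x)\alpha_2(y)$, take $U_r=\alpha_2\beta$. If $y$ carries a shift
or a $q$-shift and $\alpha\in\BC[x]$, take $U_r=\sigma_y^{-1}(\beta)$.
\end{itemize}

\begin{theorem}
\label{thm.4}
Let $f$ be proper with polygons $(\cU,\cX,\cY)$, and let $b$ be the height of
$\cY$. Then for all $r\geq nb$,
$$
d_f(r)\leq
\frac{n\bigl(r\MV(\cX,\cY)+\MV(\cU,\cY)+|\cY|-b-1\bigr)}{r+1-nb}.
$$
\end{theorem}

\section{Counting certificates, and Theorems \ref{thm.1} and \ref{thm.4}}
\label{sec.upper}

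\subsection{A dimension estimate}

The first lemma rests on the familiar device of multiplying by the summation
variable; compare \cite{We}.

\begin{lemma}
\label{lem.nil}
If $v\in\tM$ is killed by a power of $\Delta$, then $v\in\Delta\tM$.
\end{lemma}

\begin{proof}
Let $\kappa$ be multiplication by $y$, or by $k$ in the $q$-case. Then
$\Delta\kappa-\kappa\Delta=T$, where $T=1$ for a derivation and $T=1+\Delta$
otherwise. Let $N$ be the space of elements killed by a power of $\Delta$. The
identity $\Delta^{j+1}\kappa=\kappa\Delta^{j+1}+(j+1)T\Delta^j$ shows that
$\kappa N\subset N$. Also $T$ is invertible on $N$. So the operator
$\lambda=\kappa T^{-1}$ satisfies $\Delta\lambda-\lambda\Delta=1$ on $N$. For
$v\in N$ it follows that
$$
\Delta\sum_{j\geq0}\frac{(-1)^j}{(j+1)!}\,\lambda^{j+1}\Delta^jv
=\sum_{j\geq0}(-1)^j\left(\frac{\lambda^j\Delta^jv}{j!}
+\frac{\lambda^{j+1}\Delta^{j+1}v}{(j+1)!}\right)=v ,
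$$
where the sums are finite.
\end{proof}

\begin{proposition}
\label{prop.count}
Let $L$ be $\BC$ or $\BC(x)$. Let $W\subset V\subset M$ be finite-dimensional
$L$-subspaces with $\Delta W\subset V$. Then the image of $V$ in $H$ has dimension
at most $\dim V-\dim W$.
\end{proposition}

\begin{proof}
Extend scalars to $L((\varepsilon))$ and consider
$\Delta+\varepsilon\colon W((\varepsilon))\to V((\varepsilon))$. Since
$W\subset V$, one maximal minor of this map is a monic polynomial in $\varepsilon$
in suitable bases. So the map is injective.

Let $v_1,\dots,v_N\in V$ with $N>\dim V-\dim W$. They are dependent in the
cokernel, so
$$
\sum_ic_i(\varepsilon)v_i=(\Delta+\varepsilon)\sum_{j\geq-J}g_j\varepsilon^j,
\qquad g_j\in W,
$$
where the $c_i$ are not all zero. After multiplying by a power of $\varepsilon$,
the $c_i$ are power series that do not all vanish at $0$. Comparing coefficients
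gives
$$
\Delta g_j=-g_{j-1}\quad(j<0),\qquad\qquad
\sum_ic_i(0)v_i=\Delta g_0+g_{-1}.
$$
By the first equation, $g_{-1}$ is killed by a power of $\Delta$. By the second
equation and Lemma \ref{lem.nil}, the $v_i$ are dependent in $H$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.4}}

Induction on $j$ shows that $\pd_x^jf=u_j/D_j$ with $u_j\in\BC[\cU+j\cX]^n$.
Indeed,
$$
u_{j+1}=u_jA+\alpha\,\delta_x(u_j)-j\,\delta_x(\alpha)\,u_j
$$
for a derivation, and $u_{j+1}=\sigma_x(u_j)A$ otherwise. Given $r$ and $d$, put
$\cQ=\cU+r\cX+[0,d]\times\{0\}$ and
$$
V=D_r^{-1}\,\BC[\cQ+\cY]^n,\qquad W=U_rD_r^{-1}\,\BC[\cQ]^n .
$$
Since $D_r/D_j\in\BC[(r-j)\cX]$, the space $V$ contains $x^i\pd_x^jf$ for
$i\leq d$ and $j\leq r$. It also contains $W$. For $w\in\BC[\cQ]^n$ we have
$$
\pd_y\bigl(wU_r/D_r\bigr)=\bigl(\delta_y(w)U_r+\sigma_y(w)B_r\bigr)/D_r\in V ,
$$
so $\Delta W\subset V$. The mixed area of $[0,d]\times\{0\}$ and $\cY$ is $db$.
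Hence \eqref{eq.pick} gives
$$
\dim V-\dim W=nb(d+1)+n\bigl(r\MV(\cX,\cY)+\MV(\cU,\cY)+|\cY|-b-1\bigr).
$$
By Proposition \ref{prop.count}, there is a telescoper of order at most $r$ and
degree at most $d$ as soon as $(r+1)(d+1)$ exceeds this number. That happens when
$d$ is the integer part of the bound in the theorem. \qed

\subsection{Proof of Theorem \ref{thm.1}}

Here smaller spaces suffice. Put $X=d+s+ra$ and $Y=t+rb$. Let $V$ consist of the
rows $w/\alpha^r$ with $w$ of bidegree at most $(X,Y)$. Let $W$ consist of the
rows $w/\alpha^{r-1}$ with $w$ of bidegree at most $(X-a,Y-b)$. As above, $V$
contains $W$ and the elements $x^i\pd_x^jf$. It contains $\pd_yW$ because
\begin{equation}
\label{eq.dy}
\pd_y\bigl(w/\alpha^{r-1}\bigr)
=\bigl(\alpha\,\delta_y(w)-(r-1)\delta_y(\alpha)\,w+wB\bigr)/\alpha^r .
\end{equation}
Finally,
$$
\dim V-\dim W=n\bigl(b(X+1)+a(Y+1)-ab\bigr)
=nb(d+1)+n\bigl(bs+a(t+1)+(2r-1)ab\bigr),
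$$
and Proposition \ref{prop.count} gives \eqref{eq.curve}. \qed

\section{Lower bounds, and Theorems \ref{thm.2} and \ref{thm.3}}
\label{sec.lower}

\subsection{A reduction to power series}

In the situation of Theorem \ref{thm.2}, we have
$\pd_xf_i=\sum_jG_{ij}f_j$ in $H$ for a matrix $G$ over $\BC(x)$. Identify $f$
with the row $p=(p_1,\dots,p_\rho)$. Then $\pd_x$ acts by $p\mapsto p'+pG$.

We first prove the upper bound. Write $G$ over a common denominator $g$, and let
$a$ bound the degrees of $g$ and $gG$. For $i\leq d$ and $j\leq r$, the row
$g^rx^i\pd_x^jf$ is polynomial of degree at most $d+s+ra$. So a telescoper exists
when $(r+1)(d+1)>\rho(d+s+ra+1)$. Since
\begin{equation}
\label{eq.ratio}
\frac{r}{r+1-\rho}\leq\rho\qquad\text{for } r\geq\rho,
\end{equation}
the upper bound holds with $C=\rho^2a$.

For the lower bound, translate $x$ so that $G$ is regular at $0$. Choose
$\Phi\in\mathrm{GL}_\rho(\BC[[x]])$ with $\Phi'=G\Phi$, and write
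$$
p\,\Phi=(\varphi_0,\dots,\varphi_{\rho-1}),\qquad
\varphi_c=\sum_{k\geq0}\varphi_{c,k}x^k .
$$
Since $(p\Phi)'=(p'+pG)\Phi$, a telescoper of $f$ kills every $\varphi_c$. As $p$
runs over the rows of degree at most $s$, the coefficients $\varphi_{c,k}$ with
$k\leq s$ take all possible values exactly once. The coefficients with $k>s$ are
linear functions of them.

\subsection{A determinant}

\begin{proposition}
\label{prop.det}
Let $r\geq\rho$ and $d\geq0$ satisfy
\begin{equation}
\label{eq.hyp}
(r+1-\rho)(d+1)\leq\rho(s-4r).
\end{equation}
Then for generic $p$, no nonzero operator of order at most $r$ and degree at most
$d$ kills all the $\varphi_c$.
\end{proposition}

\begin{proof}
Let $N=(r+1)(d+1)$. We select $N$ of the linear equations for the $N$ coefficients
of the operator. It suffices to find one $p$ for which their determinant is not
zero.

{\em The columns.} The monomial $x^i\pd_x^j$ has {\em offset} $e=i-j$. It sends
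$x^k$ to $k^{\underline j}x^{k+e}$, where $k^{\underline j}=k(k-1)\cdots(k-j+1)$.
Number the monomials from $0$ to $N-1$ so that their offsets satisfy
$e_0\leq\dots\leq e_{N-1}$. A {\em block} is the set of indices with a given
offset $e$. In it, $j$ runs from $\max(0,-e)$ to $\min(r,d-e)$. So a block has at
most $r+1$ elements.

Put $Z=s+1-3r$. We claim that
\begin{equation}
\label{eq.range}
0\leq\mu/\rho-e_\mu<Z\qquad(0\leq\mu<N).
\end{equation}
Let $e=e_\mu$, so $-r\leq e\leq d$. For each $j<\rho$, at least $e$ values of $i$
give an offset below $e$, and at least $d-e-r$ values give an offset above $e$.
Hence $\rho e\leq\mu<N-\rho(d-e-r)$. By \eqref{eq.hyp},
$$
\frac N\rho-d+r=\frac{(r+1-\rho)(d+1)}{\rho}+r+1\leq Z ,
$$
which proves \eqref{eq.range}.

{\em The rows.} Put $h=\lceil r/\rho\rceil+1$, and note that $\rho h\leq3r$. For
$0\leq\mu<N$, write $\mu=\rho\ell+c$ with $0\leq c<\rho$. The $\mu$-th equation
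says that the coefficient of $x^{\ell+ch}$ in $P\varphi_c$ is zero. Its entry in
the column of $x^i\pd_x^j$, of offset $e$, is
\begin{equation}
\label{eq.entry}
k^{\underline j}\,\varphi_{c,k},\qquad k=\ell+ch-e,
\end{equation}
and is zero if $k<0$. If we put $z(c,k)=k-ch+c/\rho$, then for this entry
$z(c,k)=\mu/\rho-e$.

{\em The choice of $p$.} Let $\omega(z)=\rho^2\max(Z-z,0)^2$. This function is
convex, it is strictly convex for $z\leq Z$, and it takes integer values on
$\rho^{-1}\BZ$. With a parameter $\tau$, set
$$
\varphi_{c,k}=\tau^{\omega(z(c,k))}\qquad(0\leq k\leq s).
$$
For $k>s$, the coefficient $\varphi_{c,k}$ is a polynomial in $\tau$, and
$z(c,k)\geq s+1-\rho h\geq Z$, so that $\omega(z(c,k))=0$. Thus in every case the
entry in row $\mu$ and column $\nu$ is divisible by
$\tau^{\omega(\mu/\rho-e_\nu)}$.

{\em The lowest term.} Give a permutation $\pi$ the weight
$\sum_\mu\omega(\mu/\rho-e_{\pi(\mu)})$. Its term in the determinant is divisible
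by $\tau$ to that power. All permutations that preserve the blocks have the same
weight $\omega_0$. We show that any other permutation has larger weight.

Such a permutation has indices $\mu<\mu'$ with $e_{\pi(\mu)}>e_{\pi(\mu')}$.
Exchange $\pi(\mu)$ and $\pi(\mu')$. Two arguments of $\omega$ are then replaced by
two numbers that lie strictly between them and have the same sum. By convexity the
weight does not increase. After finitely many exchanges the blocks are preserved.
In the last exchange the two new arguments are below $Z$, by \eqref{eq.range}. So
$\omega$ is not affine between the two old arguments, and the weight drops
strictly.

It remains to consider the diagonal blocks. Let $\mu$ lie in the block of offset
$e$, and put $k_\mu=\ell+ch-e$ and $j_0=\max(0,-e)$. By \eqref{eq.range} we have
$\ell\geq e$, so $k_\mu\geq j_0$. We also have $z(c,k_\mu)<Z$, so $k_\mu\leq s$.
By \eqref{eq.entry}, the coefficient of $\tau^{\omega_0}$ in the determinant is
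therefore the product over all blocks of
$$
\det\bigl(k_\mu^{\underline j}\bigr)_{\mu,j}
=\pm\prod_\mu k_\mu^{\underline{j_0}}\prod_{\mu<\mu'}(k_{\mu'}-k_\mu).
$$
Within a block the indices $\mu$ differ by at most $r$, so the numbers $\ell$ differ
by less than $h$. Hence the $k_\mu$ are distinct, and the product is not zero. So
the determinant is nonzero for some value of $\tau$.
\end{proof}

For a given $s$, only finitely many pairs $(r,d)$ satisfy \eqref{eq.hyp}. So for
generic $p$ and all $r\geq\rho$,
$$
d_f(r)+1>\frac{\rho(s-4r)}{r+1-\rho}.
$$
Together with \eqref{eq.ratio}, this completes the proof of Theorem \ref{thm.2}.
\qed

\subsection{An extremal system}

We now prove Theorem \ref{thm.3}. We use two classical facts about an operator
$P=\sum_{j\leq r}c_j\pd_x^j$ with polynomial coefficients and $c_r\neq0$, at a
point $x_0$.

\begin{itemize}
\item[(F1)]
(Perron; see \cite{Ma}.) The solutions that are holomorphic at $x_0$ form a space
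of dimension at least $r-\ord_{x_0}c_r$.
\item[(F2)]
(Hukuhara--Turrittin; see \cite[Ch.~3 and 7]{vdPS}.) There are $r$
{\em determining factors} $Q$, which are polynomials without constant term in a root
of $1/(x-x_0)$. On a narrow sector, $P$ has a basis of solutions asymptotic to
formal solutions with exponential parts $e^Q$. The pole orders of the $Q$ are the
slopes, with multiplicity, of the Newton polygon built on the points
$(j,\ord_{x_0}c_j-j)$.
\end{itemize}

Choose $g_0,g_1\in\BC[x]$ of degree $a$ such that $g_0g_1$ has simple roots. Put
$$
\alpha=g_1(x)y^b-g_0(x),\qquad
F_\nu=\alpha^{\gamma_\nu}e^{\nu y},\qquad\gamma_\nu=\nu\sqrt2\qquad
(1\leq\nu\leq n).
$$
These functions satisfy a diagonal system \eqref{eq.system} of bidegree at most
$(a,b)$. So a telescoper $P$ of $f=\sum u_\nu F_\nu$ is a telescoper of each
$u_\nu F_\nu$. Let $r$ be its exact order. The roots of $\alpha$ are
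$y_j=\zeta^j(g_0/g_1)^{1/b}$, where $\zeta=e^{2\pi i/b}$ and $j\in\BZ/b\BZ$. For a
polynomial $w$, put
$$
I_{\nu,j}[w]=\int_{y_j}^{\infty}wF_\nu\,dy,\qquad
J_{\nu,j}[w]=\int_0^{y_j}wF_\nu\,dy .
$$
The first path is a ray that misses the other roots and along which
$\operatorname{Re}y\to-\infty$. The second paths are segments, with a common branch
of $F_\nu$ at $y=0$.

Since $\gamma_\nu\notin\BZ$, the integral $I_{\nu,j}$ is a nonzero constant multiple
of an integral over a Hankel loop. Likewise $J_{\nu,j}-J_{\nu,j'}$ is such a
multiple of an integral over a Pochhammer contour. Near a general value of $x$,
these contours can be kept fixed and away from the poles of any given certificate.
So these integrals vanish on $y$-derivatives, and $P$ kills $I_{\nu,j}[u_\nu]$ and
$J_{\nu,j}[u_\nu]-J_{\nu,j'}[u_\nu]$.

{\em The roots of $g_1$.} Let $x$ tend to such a root $x_0$ in a narrow sector.
Then each $y_j$ has a pole of order $1/b$. Substituting $y=y_j+v$ and using
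dominated convergence gives
\begin{equation}
\label{eq.asym}
I_{\nu,j}[y^l]\sim
C_{\nu,j}\,\bigl(g_1y_j^{b-1}\bigr)^{\gamma_\nu}\,y_j^l\,e^{\nu y_j},
\end{equation}
where $C_{\nu,j}\neq0$ does not depend on $l$. For generic $u$, the coefficient of
$y^t$ in $u_\nu$ does not vanish at $x_0$. So $I_{\nu,j}[u_\nu]$ is asymptotic to a
nonzero constant times $I_{\nu,j}[y^t]$. By (F2), the polar parts of the $nb$
functions $\nu y_j$ are determining factors of $P$. They are distinct, so
$r\geq nb$. This proves (a).

Moreover, the Newton polygon has a side of slope $1/b$ and length at least $nb$.
Suppose that its horizontal side ends at abscissa $r_0$. Then $r-r_0\geq nb$, and
the height of that side is $\ord_{x_0}c_{r_0}-r_0\geq-r_0$. The polygon then rises
by at least $n$. Hence $\ord_{x_0}c_r-r\geq n-r_0$, and so
\begin{equation}
\label{eq.ord1}
\ord_{x_0}c_r\geq n(b+1).
\end{equation}

{\em The roots of $g_0$.} Let $x_0$ be such a root, and expand
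$u_\nu e^{\nu y}=\sum_mv_{\nu,m}(x)y^m$. Then
$$
J_{\nu,j}[u_\nu]=(-g_0)^{\gamma_\nu}\sum_{m\geq0}v_{\nu,m}(x)\,y_j^{m+1}
\int_0^1\xi^m(1-\xi^b)^{\gamma_\nu}\,d\xi .
$$
Let $1\leq l\leq b-1$. The numbers $\zeta^{-jl}$ sum to zero, so
$\sum_j\zeta^{-jl}J_{\nu,j}[u_\nu]$ is a solution of $P$. It equals
$(x-x_0)^{\gamma_\nu+l/b}$ times a holomorphic function. The value of that function
at $x_0$ is a nonzero multiple of $v_{\nu,l-1}(x_0)$, and so is nonzero for generic
$u$. The $n(b-1)$ exponents $\gamma_\nu+l/b$ are nonzero and distinct modulo $\BZ$.
Therefore the holomorphic solutions have dimension at most $r-n(b-1)$, and (F1)
gives
\begin{equation}
\label{eq.ord0}
\ord_{x_0}c_r\geq n(b-1).
\end{equation}
Adding \eqref{eq.ord1} and \eqref{eq.ord0} over the $2a$ roots of $g_0g_1$ gives
$\deg c_r\geq2nab$. This proves (b).

{\em The gap.} Consider the span in $H$ of all the elements $y^lF_\nu/\alpha^k$. It
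is stable under $\pd_x$. Any finite set of these elements lies in a space $V$ of
rows $w/\alpha^k$, where $w\in\BC(x)[y]^n$ has degree at most $Y$, with $Y\geq b$.
Let $W$ be the space of rows $w/\alpha^{k-1}$ with $\deg_yw\leq Y-b$. By
\eqref{eq.dy} and Proposition \ref{prop.count} with $L=\BC(x)$, the span has
dimension at most $nb$.

On the other hand, for each $\nu$, the matrix $(I_{\nu,j}[y^l])_{0\leq j,l<b}$ is
invertible. Indeed, by \eqref{eq.asym} it tends to $(\zeta^{jl})$ after its rows and
columns are rescaled. So the classes of $y^lF_\nu$ with $l<b$ are linearly
independent, and they are a basis of a submodule.

Theorem \ref{thm.2} with $\rho=nb$ now gives
$$
d_f(r)>\frac{nbs}{r+1-nb}-4n^2b^2-1\qquad(r\geq nb)
$$
for some $u$ of bidegree at most $(s,b-1)$. This inequality asserts that finitely
many finite lists of classes $x^i\pd_x^jf$ are linearly independent. It is thus an
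open condition on $u$, and it holds for generic $u$ of bidegree at most $(s,t)$. By
\eqref{eq.ratio}, the two sides of \eqref{eq.curve} then differ by at most
$na(t+1)+(2a+4)n^2b^2+1$. This proves (c). \qed

\section{Loose ends}
\label{sec.ends}

\subsection{Multiple integrals}

Let $y=(y_1,\dots,y_m)$. A telescoper must now send $f$ to a sum of derivatives with
respect to the $y_i$. The proof of Theorem \ref{thm.2} used only the fact that $H$ is
a differential module over $\BC(x)$. So that theorem holds for any number of
integration or summation variables, provided that $\pd_x$ is a derivation. An
explicit curve follows from Lipshitz's counting argument \cite{Li}.

\begin{theorem}
\label{thm.5}
Let $f=uF$, where $F$ has $n$ entries and satisfies $\alpha\,\pd_xF=AF$ and
$\alpha\,\pd_{y_i}F=B_iF$. Suppose that $\alpha,A,B_i$ have degree at most $a$ in
$x$, that $u$ has degree at most $s$ in $x$, and that all of them have total degree
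at most $b$ in $y$, with $b\geq1$. Put $R=nb^m(1+1/m)^m$. Then for $r+1>R$,
$$
d_f(r)\leq\frac{R\bigl(s+(m+1)a(r+1)\bigr)}{r+1-R}.
$$
\end{theorem}

\begin{proof}
Put $k=m(r+1)-1$. Consider the $(r+1)(d+1)\binom{k+m}{m}$ functions
$x^i\pd_x^j\pd_y^\beta f$ with $i\leq d$, $j\leq r$ and $|\beta|\leq k$. Each has the
form $wF/\alpha^{r+k}$, where $w$ has degree at most $d+s+(r+k)a$ in $x$ and at most
$Y=(r+k+1)b$ in $y$. We have
$$
\binom{Y+m}{m}\Big/\binom{k+m}{m}\leq\Bigl(\frac{Y+1}{k+1}\Bigr)^m
\leq b^m\Bigl(1+\frac1m\Bigr)^m .
$$
So the functions are linearly dependent when
$(r+1)(d+1)>R\bigl(d+1+s+(m+1)a(r+1)\bigr)$.

Write a relation as $\sum_\beta\pd_y^\beta P_\beta f=0$, with
$P_\beta\in\BC[x][\pd_x]$. Choose $\beta$ of least total degree with $P_\beta\neq0$,
multiply the relation by $y^\beta$, and integrate by parts. Modulo $y$-derivatives
only $\pm\beta!\,P_\beta f$ remains. So $P_\beta$ is a telescoper.
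\end{proof}

\subsection{Is the hyperbola also the true curve for recurrences?}
\label{sub.question}

The proof of Proposition \ref{prop.det} expands the solutions of $H$ at an ordinary
point. A shift has no finite fixed point, so this argument does not apply to it. We
do not know whether Theorem \ref{thm.2} holds when $\pd_x$ is a shift or a $q$-shift.
Nor do we claim that the horizontal asymptote in Theorem \ref{thm.4} is optimal in
those cases.

\appendix

\section{Properness for sums}
\label{sec.proper}

In this appendix both variables carry a shift, and $\pd_x,\pd_y$ are bijective on
$M$. The following statement is a form of the Ore--Sato theorem and of Abramov's
criterion \cite{Ab}; see Du \cite{Du} for an existence criterion in higher rank. We
prove the version that we need. Elements that are congruent modulo $\Delta M$ have
the same telescopers, so it shows that Theorem \ref{thm.4} covers every summand that
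has one.

\begin{proposition}
If $f\in M$ has a telescoper, then $f$ is congruent modulo $\Delta M$ to a proper
element, with $\alpha$ of the form \eqref{eq.alpha}.
\end{proposition}

\begin{proof}
The group $\BZ^2=\langle\sigma_x,\sigma_y\rangle$ acts on the irreducible polynomials
$\pi\in\BC[x,y]$, taken up to scalars. Call $\pi$ {\em free} if its stabilizer is
trivial. Any other $\pi$ has the form $ix+jy+c$ with $i,j\in\BZ$.

A basis of $M$ spans a lattice $\Lambda_\pi$ over the local ring at each $\pi$. If we
change finitely many of these lattices, the new family still comes from a basis. For
its intersection is a reflexive $\BC[x,y]$-module with the given localizations, such
a module is projective, and it is free by Seshadri's theorem \cite{Se}. For all but
finitely many $\pi$ we have
\begin{equation}
\label{eq.compat}
\pd_x\Lambda_\pi=\Lambda_{\sigma_x\pi},\qquad
\pd_y\Lambda_\pi=\Lambda_{\sigma_y\pi}.
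\end{equation}

Let $\pi$ be free. The lattice
$\pd_x^{-i}\pd_y^{-j}\Lambda_{\sigma_x^i\sigma_y^j\pi}$ is constant along all but
finitely many edges of the grid $\BZ^2$. So it is constant outside a large square.
After finitely many changes, \eqref{eq.compat} holds for every free $\pi$.

Next let $\pi\in\BC[y]$ with $\pd_x\Lambda_\pi\neq\Lambda_\pi$. Replace $\Lambda_\pi$
by $\pd_y^{-j}\Lambda_{\sigma_y^j\pi}$ for a large $j$. After these finitely many
changes, $\pd_x\Lambda_\pi=\Lambda_\pi$ for every $\pi\in\BC[y]$.

For free $\pi$ and $v\in M$, define
$$
\res_\pi(v)=\sum_{j\in\BZ}\bigl(\pd_y^jv\bmod\Lambda_\pi\bigr)\in M/\Lambda_\pi .
$$
The sum is finite. The map $\res_\pi$ is $\BC[x]$-linear, it vanishes on $\Delta M$,
and it satisfies $\res_{\sigma_x\pi}(\pd_xv)=\pd_x\res_\pi(v)$.

Let $P=\sum_{j\leq r}c_j\pd_x^j$ be a telescoper of $f$ with $c_r\neq0$. Suppose that
$\res_{\sigma_x^i\pi}(f)\neq0$ for some $i$, and take the largest such $i$. Then
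$$
\res_{\sigma_x^{i+r}\pi}(Pf)=c_r\,\pd_x^r\res_{\sigma_x^i\pi}(f)\neq0,
$$
because $c_r$ is a unit at every free prime. This contradicts $Pf\in\Delta M$. So all
residues of $f$ vanish.

Say that $v$ has a pole at $\pi$ if $v\notin\Lambda_\pi$. By partial fractions over
$\BC(x)[y]$, the element $f$ is a sum of elements that each have at most one free
pole. Applying a power of $\pd_y$ to a summand does not change its class modulo
$\Delta M$. In this way we arrange that $f$ has at most one pole in each
$\sigma_y$-orbit of free primes. Since its residues vanish, it then has no free pole.

Finally, at each remaining pole $\pi$ of $f$, multiply $\Lambda_\pi$ by a negative
power of $\pi$, so that $f\in\Lambda_\pi$. This keeps the equality
$\pd_x\Lambda_\pi=\Lambda_\pi$ for $\pi\in\BC[y]$. In the resulting basis $f$ has
polynomial coordinates, and the matrix of $\pd_x$ has poles only at factors
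$ix+jy+c$ with $i\geq1$. Its denominator therefore divides a product of the form
\eqref{eq.alpha}.
\end{proof}

\end{document}
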